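\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\def\rg{\mathscr R}
\def\nue{\mathscr N}
\def\prt{\mathscr P}
\def\prob{\mathbb P}

\title[Unique ergodicity on the Rauzy gasket]{Unique ergodicity on the Rauzy gasket: a criterion and the size of the exceptional set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Almost all Arnoux--Rauzy interval exchange transformations are known to be uniquely ergodic, and some minimal ones are known not to be. We determine exactly which ones are, in every genus~$d\geqslant3$: unique ergodicity is equivalent to the divergence of an explicit series read off from the directing word. When the series converges, there are two ergodic measures, and both are weakly mixing. The exceptional set has Hausdorff dimension~$3/2$ for~$d=3$, which is less than the dimension of the Rauzy gasket, and dimension~$2$ for~$d\geqslant4$. For~$d=3$, the same series decides whether typical orbits of the associated system of isometries have one end or two.
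\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A minimal interval exchange transformation (IET) may have several invariant probability measures, but this is rare. The corresponding parameters have measure zero by the theorem of H.\,Masur~\cite{M} and W.\,Veech~\cite{V}, and in the families treated by J.\,Chaika and H.\,Masur~\cite{CM} they have Hausdorff codimension~$1/2$. These results give no information about a family in which the lengths are tied by integral linear relations. This paper deals with the best known family of this kind. We first recall its history.

In 1981, P.\,Arnoux and J.-C.\,Yoccoz~\cite{AY} found a self-similar IET in each genus~$d\geqslant3$. Ten years later, P.\,Arnoux and G.\,Rauzy~\cite{AR} included the genus three example in a family~$T_\lambda$, where~$\lambda$ runs over a simplex. Their definition, which makes sense for every~$d$, is recalled in Section~\ref{iet-sec}. For~$d=3$, the transformation~$T_\lambda$ is minimal exactly when~$\lambda$ is a totally irrational point of the Rauzy gasket~$\rg$, see~\cite{AS,DHS}. The same fractal describes the chaotic regimes in a case of Novikov's problem~\cite{DD}.

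The parameters that we consider form a set~$\rg_d$; for~$d=3$ they are the minimal ones. Each is encoded by its \emph{directing word}
\begin{equation}\label{word-eq}
a_1^{k_1}a_2^{k_2}a_3^{k_3}\ldots,\qquad a_m\in\{1,\ldots,d\},\quad a_m\ne a_{m+1},\quad k_m\geqslant1,
\end{equation}
in which every letter occurs infinitely often. A natural coding~$\pi$ by~$d$ letters maps~$T_\lambda$ onto a symbolic system, the Arnoux--Rauzy shift. We denote the image of the Lebesgue measure under~$\pi$ by~$\nu_\lambda$.

The following is known for~$d=3$. In 2015, I.\,Dynnikov and A.\,Skripchenko~\cite{DS} constructed minimal examples that are not uniquely ergodic. P.\,Arnoux, J.\,Cassaigne, S.\,Ferenczi, and P.\,Hubert~\cite{ACFH} gave a Diophantine condition under which~$T_\lambda$ is uniquely ergodic and~$\pi$ is an isomorphism, and another condition under which unique ergodicity fails. I.\,Dynnikov, P.\,Hubert, and A.\,Skripchenko~\cite{DHS} proved that~$T_\lambda$ is uniquely ergodic for almost all~$\lambda$ with respect to a natural measure on~$\rg$, that it never has more than two ergodic measures, and that it has two if~$\sum_m1/k_m<\infty$. There is a gap between the conditions for and against unique ergodicity.

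Two questions are raised in~\cite{DHS}. The first asks how the failure of unique ergodicity is related to weak mixing, which was found in Arnoux--Rauzy shifts by J.\,Cassaigne, S.\,Ferenczi, and A.\,Messaoudi~\cite{CFM}. The second asks whether unique ergodicity of the surface foliation built from a system of isometries of thin type forces the two-ended orbits of that system to be negligible.

Our results are stated in terms of one series.

\begin{definition}
An index~$m\geqslant2$ is called \emph{a pivot} of the word~\eqref{word-eq} if~$a_{m-1}\ne a_{m+1}$. We put
$$\sigma(\lambda)=\sum_{m\text{ is a pivot}}\frac1{k_m}.$$
\end{definition}

Sections~\ref{gasket-sec} and~\ref{iet-sec} contain the estimates and the tower construction used throughout. Invariant measures are studied in Section~\ref{ue-sec}, weak mixing in Section~\ref{wm-sec}, Hausdorff dimension in Section~\ref{dim-sec}, and systems of isometries in Section~\ref{isom-sec}. Propositions~\ref{ue-prop}, \ref{nue-prop}, and~\ref{wm-prop} together give the following dichotomy.

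\begin{theorem}\label{main-th}
Let~$d\geqslant3$ and~$\lambda\in\rg_d$.

\emph{(i)} If~$\sigma(\lambda)=\infty$, then~$T_\lambda$ is uniquely ergodic, and~$\pi$ is a measure-theoretic isomorphism.

\emph{(ii)} If~$\sigma(\lambda)<\infty$, then~$T_\lambda$ has exactly two ergodic probability measures, and the Lebesgue measure is their average. For each of them, $\pi$ is an isomorphism and~$T_\lambda$ is weakly mixing.
\end{theorem}

In particular, the exponents~$k_m$ away from the pivots play no role. The weak mixing theorem of~\cite{CFM} imposes conditions on the exponents next to the pivots as well. We also show that a Baire generic~$T_\lambda$ is both uniquely ergodic and weakly mixing (Corollary~\ref{generic-cor}). So the first question has the following answer: the non-uniquely ergodic parameters form a proper subset of those for which~$\nu_\lambda$ is weakly mixing.

The size of this subset is found in Propositions~\ref{upper-prop}, \ref{lower-prop}, and~\ref{strict-prop}.

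\begin{theorem}\label{dim-th}
Let~$\nue_d$ be the set of~$\lambda\in\rg_d$ for which~$T_\lambda$ is not uniquely ergodic. Then
$$\dim_H\nue_3=\frac32<\dim_H\rg,\qquad\dim_H\nue_d=2\quad\text{for all }d\geqslant4.$$
\end{theorem}

Finally, Theorem~\ref{ends-th} answers the second question affirmatively for the systems of isometries parametrized by the Rauzy gasket. We do not settle it for arbitrary systems of isometries, nor do we characterize weak mixing in the case~$\sigma(\lambda)=\infty$.

\section{The Rauzy gasket}\label{gasket-sec}

Fix~$d\geqslant3$. We write~$|x|$ for the~$\ell^1$-norm and put~$\Delta=\{x\in\mathbb R_{\geqslant0}^d:|x|=1\}$. Let~$M_i$ be the matrix that replaces the~$i$th coordinate of a column by the sum of all its coordinates. Multiplying a row by~$M_i$ on the right adds the~$i$th entry to all the others. For a word~$w=i_1\ldots i_n$, put~$M_w=M_{i_1}\cdots M_{i_n}$ and~$f_w(x)=M_wx/|M_wx|$.

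Given a word~$i_1i_2\ldots$ and~$\lambda\in\Delta$, let~$v_j^{(n)}$ be the~$j$th column of~$M_{i_1\ldots i_n}$, and put
$$h_j^{(n)}=|v_j^{(n)}|,\qquad p_j^{(n)}=v_j^{(n)}-h_j^{(n)}\lambda,\qquad\lambda^{(n)}=M_{i_1\ldots i_n}^{-1}\lambda.$$
We call~$n$ \emph{the level} and~$i_{n+1}$ \emph{the winner} at level~$n$. The rows~$(h_j^{(n)})_j$ and~$(p_j^{(n)})_j$ are multiplied by~$M_{i_{n+1}}$ when passing to the next level, and
\begin{equation}\label{pairing-eq}
\sum_j\lambda_j^{(n)}h_j^{(n)}=1,\qquad\sum_j\lambda_j^{(n)}p_j^{(n)}=0.
\end{equation}
The following observation comes from~\cite{AD,DHeS}.

\begin{lemma}\label{osc-lem}
If~$\lambda\in f_{i_1\ldots i_n}(\Delta)$, then~$\|p_j^{(n)}\|_\infty\leqslant1$ for all~$j$. Consequently, the diameter of~$f_{i_1\ldots i_n}(\Delta)$ in the sup-norm is at most~$1/\min_jh_j^{(n)}$.
\end{lemma}

\begin{proof}
Fix a coordinate, and let~$\xi_j$ be this coordinate of~$p_j$. At level~$0$, we have~$\max\xi_j-\min\xi_j=1$. At every level up to~$n$, we have~$\min\xi_j\leqslant0\leqslant\max\xi_j$ by~\eqref{pairing-eq}. Multiplication by~$M_i$ replaces~$\xi_i$ by~$0$ and then adds the old value of~$\xi_i$ to all entries. Hence it does not increase~$\max\xi_j-\min\xi_j$. The second claim follows, since the points~$v_j^{(n)}/h_j^{(n)}$ are the vertices of the simplex.
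\end{proof}

Let~$\mathscr X$ be the space of infinite words containing every letter infinitely often. For such a word all~$h_j^{(n)}$ tend to infinity, so the simplices~$f_{i_1\ldots i_n}(\Delta)$ have a single common point~$\lambda$. We have~$\lambda_{i_{n+1}}^{(n)}=|\lambda^{(n+1)}|>0$, and every letter wins at arbitrarily high levels. Hence all coordinates of all~$\lambda^{(n)}$ are positive, and the coordinate of the winner exceeds the sum of the others. In particular, $\lambda$ determines the word.

\begin{definition}
The set of points~$\lambda$ obtained in this way is denoted by~$\rg_d$, and the word corresponding to~$\lambda$ is called its \emph{directing word}.
\end{definition}

This correspondence is a homeomorphism between~$\rg_d$ and~$\mathscr X$. By~\cite[Proposition~2.1]{DHS}, $\rg_3$ is the set of totally irrational points of the Rauzy gasket~$\rg=\bigcap_n\bigcup_{i_1,\ldots,i_n}f_{i_1\ldots i_n}(\Delta)$.

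Write the directing word of~$\lambda\in\rg_d$ in the form~\eqref{word-eq}. It has infinitely many pivots. The~$m$th block~$a_m^{k_m}$ begins at level~$n_m=k_1+\ldots+k_{m-1}$. If~$n_m\leqslant n<n_{m+1}$, the letters other than~$a_m$ and~$a_{m+1}$ are called \emph{small} at level~$n$. Put
$$A_m=\lambda_{a_m}^{(n_m)},\qquad B_m=\sum_{j\ne a_m,a_{m+1}}\lambda_j^{(n_m)},\qquad q_m=h_{a_m}^{(n_m)}.$$

\begin{lemma}\label{basic-lem}
\emph{(i)} We have~$k_mA_{m+1}\leqslant A_m\leqslant2k_mA_{m+1}$, $A_m\geqslant2A_{m+2}$, and~$B_m<A_{m+1}$.

\emph{(ii)} We have~$\max_jh_j^{(n_m)}\leqslant2q_m$ and~$1/3\leqslant q_mA_m\leqslant1$.

\emph{(iii)} For~$m\geqslant2$, we have~$q_{m+1}=k_mq_m+q_{m-1}+\zeta_m$, where~$0\leqslant\zeta_m\leqslant q_m$, and~$\zeta_m=0$ unless~$m$ is a pivot.

\emph{(iv)} If~$n_m\leqslant n\leqslant n_{m+1}$, then~$\|p_{a_m}^{(n)}\|_\infty\leqslant2/k_m$.

\emph{(v)} We have~$\sigma(\lambda)/2\leqslant\sum_mB_m/A_{m+1}\leqslant8\sigma(\lambda)$.
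\end{lemma}

\begin{proof}
(i) With~$R=\lambda_{a_m}^{(n_{m+1})}$, we have~$A_m=k_m(A_{m+1}+B_m)+R$ and~$A_{m+2}\leqslant B_m+R<A_{m+1}$.

(ii), (iii) (Compare~\cite[Lemma~7]{CFM}.) By induction on the level, $h_j\leqslant h_k+h_l$ for all~$j$ and all~$k\ne l$. At level~$n_m$, $m\geqslant2$, the least entry of~$h$ is~$h_{a_{m-1}}=q_{m-1}$. So all entries lie between~$q_{m-1}$ and~$q_{m-1}+q_m\leqslant2q_m$. Now~(ii) follows from~\eqref{pairing-eq} and~$A_m>|\lambda^{(n_m)}|/2$, and~(iii) holds with~$\zeta_m=h_{a_{m+1}}^{(n_m)}-h_{a_{m-1}}^{(n_m)}$.

(iv) During the block, $p_{a_m}$ is constant and is added~$k_m$ times to each of the other vectors~$p_j$. Apply Lemma~\ref{osc-lem}.

(v) If~$m+1$ is a pivot, then~$B_m\geqslant A_{m+2}\geqslant A_{m+1}/(2k_{m+1})$, which gives the lower bound. For any~$m$, let~$t$ be the first pivot greater than~$m$. Only~$a_m$ and~$a_{m+1}$ win in the blocks~$m,\ldots,t$, so~$B_m\leqslant|\lambda^{(n_{t+1})}|\leqslant2A_{t+1}$. By~(i), the terms corresponding to a given~$t$ add up to at most~$2A_{t+1}\sum_{l\leqslant t}1/A_l\leqslant8A_{t+1}/A_t\leqslant8/k_t$.
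\end{proof}

The next notion isolates the part of a row that does not change between two pivots.

\begin{definition}
Let~$\xi$ be a row with entries in an abelian group, and let~$a\ne b$. \emph{The~$\{a,b\}$-frame} of~$\xi$ is the family of~$d-1$ points formed by~$\xi_a+\xi_b$, called \emph{the marked point}, and by the~$\xi_j$ with~$j\ne a,b$.
\end{definition}

The following is immediate from the definition.

\begin{lemma}\label{frame-lem}
\emph{(i)} The~$\{a,b\}$-frames of~$\xi M_a$ and~$\xi M_b$ are translates of that of~$\xi$.

\emph{(ii)} Let~$a,b,c$ be distinct. Moving the marked point of the~$\{a,b\}$-frame by~$-\xi_b$ gives the family~$(\xi_j)_{j\ne b}$. Moving the point~$\xi_c$ of this family by~$\xi_b$ gives the~$\{b,c\}$-frame.
\end{lemma}

\section{Arnoux--Rauzy IETs}\label{iet-sec}

\begin{definition}
For~$\lambda\in\mathbb R_{>0}^d$, divide an oriented circle~$C$ of length~$|\lambda|$ into consecutive half-open arcs~$I_1,\ldots,I_d$ of lengths~$\lambda_1,\ldots,\lambda_d$. Let~$\Psi$ exchange the two halves of every~$I_j$ by translations, and let~$\Phi$ be the half-turn of~$C$. \emph{The Arnoux--Rauzy IET} is~$T=T_\lambda=\Phi\circ\Psi$. \emph{The coding}~$\pi:C\to\{1,\ldots,d\}^{\mathbb Z}$ is defined by~$T^tx\in I_{\pi(x)_t}$.
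\end{definition}

We denote by~$o_j$ the midpoint of~$I_j$, and by~$\bar o_j=\Phi(o_j)$ its antipode.

We need the induction of~\cite{AR} in an explicit form. Suppose that~$\lambda_i>|\lambda|/2$, and put~$\lambda'=M_i^{-1}\lambda$. Let~$C'$ be the circle obtained by gluing together the ends of~$I_i$. The arc~$\Phi(C\setminus I_i)$ lies in~$I_i$ and is centered at~$o_i$. Therefore, the sets
$$I_j'=\Phi(I_j)\quad(j\ne i),\qquad I_i'=I_i\cap\Phi(I_i)$$
are consecutive arcs of~$C'$ of lengths~$\lambda_j'$. The objects associated with them are as follows:
\begin{itemize}
\item $\Phi'=\Psi|_{I_i}$;
\item $\Psi'=\Phi\Psi\Phi$ on~$I_j'$ for~$j\ne i$, and~$\Psi'=\Phi$ on~$I_i'$;
\item $o_j'=\bar o_j$ for~$j\ne i$, whereas~$o_i'$ is the gluing point and~$\bar o_i'=o_i$.
\end{itemize}
Define~$\iota:C'\to I_i$ by~$\iota(u)=\Psi(u)$, and let~$T'=\Phi'\Psi'$. Then~$\iota T'=\Psi'$ and~$T\iota=\Phi$, whence
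\begin{equation}\label{induction-eq}
T\iota(u)=\iota T'(u)\ \text{ if }u\in I_i';\qquad
T\iota(u)=\Phi(u)\in I_j,\ \ T^2\iota(u)=\iota T'(u)\ \text{ if }u\in I_j',\ j\ne i.
\end{equation}
Thus~$\iota$ conjugates~$T'=T_{\lambda'}$ to the first return map of~$T$ to~$I_i$.

From now on~$\lambda\in\rg_d$. Iterating, we get circles~$C_n$ with arcs~$I_j^{(n)}$ of lengths~$\lambda_j^{(n)}$, and measure preserving embeddings~$\iota_n:C_n\to C$. By~\eqref{induction-eq}, the sets
$$T^t\iota_n\bigl(I_j^{(n)}\bigr),\qquad1\leqslant j\leqslant d,\quad0\leqslant t<h_j^{(n)},$$
form a partition~$\prt_n$ of~$C$, and~$\prt_{n+1}$ refines~$\prt_n$. We call these sets \emph{the floors} of \emph{the~$j$th tower} of level~$n$. For~$d=3$, a statement of the following kind, and its use for proving injectivity of the coding, are due to~\cite{ACFH}.

\begin{lemma}\label{floor-lem}
Let~$n_m\leqslant n<n_{m+1}$. At level~$n$, every floor of the tower of a small letter is an arc, and every floor of the tower of~$a_{m+1}$ is a union of at most two arcs.
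\end{lemma}

\begin{proof}
We claim that the maps~$T^t\iota_n$, $0\leqslant t<h_j^{(n)}$, are translations on each of the arcs into which the antipodes~$\bar o_1,\ldots,\bar o_d$ of level~$n$ cut~$I_j^{(n)}$. This is trivial for~$n=0$. For the inductive step we use the notation of~\eqref{induction-eq}. Let~$J\subset I_j'$ be an arc having no point~$\bar o_k'$ in its interior.

The arc~$\iota(J)=\Phi'(J)$ of~$C'$ has no point~$o_k'$ in its interior. These points are the gluing point and the antipodes~$\bar o_k$ that lie in~$I_i$. So~$\iota(J)$ is a subarc of~$I_i$ that is not cut by any~$\bar o_k$. If~$j\ne i$, the only antipode that may lie in~$I_j$ is~$\bar o_i=\Phi(\bar o_i')$, so the arc~$\Phi(J)\subset I_j$ is not cut either. By~\eqref{induction-eq}, each of the maps of level~$n+1$ is~$\iota$ or~$\Phi$ followed by one of the maps of level~$n$. The claim follows.

At level~$n$, the antipodes~$\bar o_k$ with~$k\ne a_m$ lie in~$I_{a_m}$. The remaining one is the midpoint of the complement of~$I_{a_m}$. It lies inside~$I_{a_{m+1}}$, because~$A_{m+1}>B_m$.
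\end{proof}

\begin{lemma}\label{factor-lem}
Every floor is the~$\pi$-preimage of a Borel set. For every~$T$-invariant probability measure~$\mu$, the partitions~$\prt_n$ generate, modulo~$\mu$, the same~$\sigma$-algebra as~$\pi$, and~$\pi_*\mu=\nu_\lambda$. The measure~$\nu_\lambda$ is ergodic.
\end{lemma}

\begin{proof}
By~\eqref{induction-eq}, the visits of an orbit to~$\iota(C')$ are the occurrences of~$i$ in its coding, and the letter following such an occurrence tells which~$\iota(I_j')$ is visited. The first claim follows by induction.

The vectors~$\mu^{(n)}=\bigl(\mu(\iota_nI_j^{(n)})\bigr)_j$ are non-negative and satisfy~$\mu^{(n)}=M_{i_{n+1}}\mu^{(n+1)}$. So~$\mu^{(0)}$ lies in all the simplices~$f_{i_1\ldots i_n}(\Delta)$, and~$\mu^{(n)}=\lambda^{(n)}$. Thus~$\mu$ agrees with the Lebesgue measure on floors. The letter~$\pi(x)_t$ is constant on all floors of level~$n$ except for some of total measure at most~$|t|\,|\lambda^{(n)}|$, which tends to zero. This proves the second claim. To get the last one, take an ergodic~$\mu$.
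\end{proof}

We view~$C$ with the Lebesgue measure as a probability space. Let~$X_n(x)$ be the letter of the tower of level~$n$ containing~$x$. Conditionally on~$\prt_n$, we have~$X_{n+1}=X_n$ if~$X_n$ is not the winner~$i$. If~$X_n=i$, then~$X_{n+1}=j$ with probability~$\lambda_j^{(n+1)}/\lambda_i^{(n)}$. So~$(X_n)$ is a Markov chain. Given that~$X_{n_m}=a_m$, it jumps to a letter~$j\ne a_m$ at any prescribed step of the~$m$th block with probability~$\lambda_j^{(n_m)}/A_m$, and then stays at~$j$ until~$j$ wins.

\begin{lemma}\label{bc-lem}
Let~$G_m$ be an event determined by the~$X_n$ with~$n_m\leqslant n\leqslant n_{m+2}$, and let~$\beta_m=\prob(G_m\mid X_{n_m}=a_m)$. If~$\sum\beta_m=\infty$, then almost surely infinitely many~$G_m$ occur.
\end{lemma}

\begin{proof}
Restrict~$m$ to a parity class on which the series diverges. We have~$\prob(X_{n_m}=a_m)=q_mA_m\geqslant1/3$. If the sum~$\sum\beta_m\mathbf1_{\{X_{n_m}=a_m\}}$ were almost surely finite, it would be bounded on a set of measure~$5/6$, and integration over this set would give~$\sum\beta_m<\infty$. So~$\sum\prob(G_m\mid\prt_{n_m})=\infty$ with positive probability. By L\'evy's extension of the Borel--Cantelli lemma~\cite[\S12.15]{W}, the event~$\limsup G_m$ has positive probability.

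The unions of the top floors decrease to a null set. So, for almost every~$x$, we have~$X_n(Tx)=X_n(x)$ for all large~$n$. Hence~$\limsup G_m$ is invariant modulo a null set, and it has probability one by Lemma~\ref{factor-lem}.
\end{proof}

\section{Unique ergodicity of~$T_\lambda$}\label{ue-sec}

\begin{proposition}\label{ue-prop}
If~$\sigma(\lambda)=\infty$, then~$T_\lambda$ is uniquely ergodic, and~$\pi$ is injective on a set of full measure.
\end{proposition}

\begin{proof}
For a pivot~$m\geqslant3$, let~$G_{m-2}$ be the event that~$X_n$ is small at level~$n$ for some~$n\in[n_{m-2},n_m]$. We claim that
\begin{equation}\label{small-eq}
\prob(G_{m-2}\mid X_{n_{m-2}}=a_{m-2})\geqslant\frac1{16k_m}.
\end{equation}
We use Lemma~\ref{basic-lem}(i) and the following remark. Suppose that~$l+1$ is a pivot, $k_l\geqslant2$, and~$X_{n_l}=a_l$. Then the chain jumps to~$a_{l+2}$ at one of the first~$k_l-1$ steps of the~$l$th block with probability
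\begin{equation}\label{early-eq}
(k_l-1)\frac{A_{l+2}}{A_l}\geqslant\frac1{8k_{l+1}},
\end{equation}
and~$a_{l+2}$ is still small right after such a jump.

If~$k_{m-1}\geqslant2$, the chain passes from~$a_{m-2}$ to~$a_{m-1}$ with probability~$k_{m-2}A_{m-1}/A_{m-2}\geqslant1/2$, and we apply~\eqref{early-eq} with~$l=m-1$.

Now let~$k_{m-1}=1$. The letter~$c=a_{m+1}$ is small at level~$n_{m-1}$, and we have~$\lambda_c^{(n_{m-1})}=A_{m+1}\geqslant A_{m-2}/(8k_{m-2}k_m)$. The conditional probability of~$X_{n_{m-1}}=c$ equals~$k_{m-2}A_{m+1}/A_{m-2}$ if~$c\ne a_{m-2}$, and~$A_{m+1}/A_{m-2}$ if~$c=a_{m-2}$. This gives~\eqref{small-eq} unless~$c=a_{m-2}$ and~$k_{m-2}\geqslant2$. In that case~$m-1$ is a pivot, and~\eqref{early-eq} with~$l=m-2$ gives the bound~$1/8$. Thus~\eqref{small-eq} holds in all cases.

Let~$Y$ be the set of points~$x$ such that~$X_n(x)$ is small at level~$n$ for infinitely many~$n$. By Lemmas~\ref{factor-lem} and~\ref{bc-lem}, $Y$ is the~$\pi$-preimage of a Borel set and has full measure for every invariant measure. By Lemma~\ref{floor-lem}, the fiber of~$\pi$ through a point of~$Y$ is contained in arbitrarily short arcs. So~$\pi$ is injective on~$Y$, and an invariant probability measure is determined by its image, which is~$\nu_\lambda$.
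\end{proof}

\begin{proposition}\label{nue-prop}
If~$\sigma(\lambda)<\infty$, then~$T_\lambda$ has exactly two ergodic probability measures. Their average is the Lebesgue measure, and~$\pi$ is an isomorphism for each of them.
\end{proposition}

\begin{proof}
We first construct an invariant function. Let~$\chi_j^{(n)}:C_n\to\{\pm1\}$ be equal to~$1$ exactly on the half-circle~$[o_j,\bar o_j)$. Spread it along the towers by putting
$$F_j^{(n)}(T^t\iota_nu)=\chi_j^{(n)}(u),\qquad u\in I_k^{(n)},\quad0\leqslant t<h_k^{(n)}.$$
If~$i$ is the winner at level~$n$, then for all~$u\in I_i^{(n)}$ we have
$$\chi_i^{(n)}(\iota u)=\chi_i^{(n)}(\Phi u)=-\chi_i^{(n)}(u)=\chi_i^{(n+1)}(u).$$
By~\eqref{induction-eq}, this means that~$F_i^{(n+1)}=F_i^{(n)}$. So the function~$F_m=F_{a_m}^{(n_m)}$ coincides with~$F_{a_m}^{(n_{m+1})}$.

At level~$n_{m+1}$, the complement of~$I_{a_{m+1}}$ consists of~$I_{a_m}$ and of arcs of total length~$B_m$. Its midpoint~$\bar o_{a_{m+1}}$ is therefore within~$B_m/2$ of~$o_{a_m}$, and~$\chi_{a_{m+1}}=-\chi_{a_m}$ outside a set of length at most~$B_m$. Hence
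$$\prob(F_{m+1}\ne-F_m)\leqslant2q_{m+1}B_m\leqslant2B_m/A_{m+1}.$$
By Lemma~\ref{basic-lem}(v), the functions~$(-1)^mF_m$ converge almost everywhere to a function~$F$ with values~$\pm1$. It is invariant, since~$F_m\circ T=F_m$ outside the top floors.

At level~$n_m$, the function~$\chi_{a_m}$ has zero integral over the whole circle and over~$I_{a_m}$. So its integral over~$I_{a_{m+1}}$ is at most~$B_m$ in absolute value, and~$|\int F_m|\leqslant4q_mB_m\leqslant4B_m/A_m\to0$. Thus~$\int F=0$. Let~$\mu_\pm$ be the normalized restrictions of the Lebesgue measure to~$\{F=\pm1\}$. They are invariant and mutually singular, and their average is the Lebesgue measure.

Infinitely many~$m$ have~$k_m\geqslant2$. For such an~$m$, the chain started from~$a_m$ at level~$n_m$ jumps to~$a_{m+1}$ before the last step of the block with probability~$(k_m-1)A_{m+1}/A_m\geqslant1/4$. By Lemmas~\ref{bc-lem} and~\ref{floor-lem}, almost every point lies, for infinitely many~$n$, in a floor of level~$n$ consisting of at most two arcs. Hence~$\nu_\lambda$-almost every fiber of~$\pi$ has at most two points.

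Both~$\mu_+$ and~$\mu_-$ project to~$\nu_\lambda$. So almost every fiber consists of one point of~$\{F=1\}$ and one point of~$\{F=-1\}$. It follows that~$\pi$ is an isomorphism for each of~$\mu_\pm$, and that these measures are ergodic. A third ergodic measure would be singular to both and would also project to~$\nu_\lambda$. It would thus contribute a third point to almost every fiber, which is impossible.
\end{proof}

\section{Weak mixing}\label{wm-sec}

We write~$\|x\|$ for the distance from a real number~$x$ to~$\mathbb Z$. We begin with a version of Veech's necessary condition for an eigenvalue~\cite{V2}; see also~\cite{CFM}.

\begin{lemma}\label{veech-lem}
If~$e^{2\pi i\theta}$ is an eigenvalue of the shift with respect to~$\nu_\lambda$, then~$k_m\|\theta q_m\|\to0$.
\end{lemma}

\begin{proof}
Let~$\varphi$ be the pullback to~$C$ of an eigenfunction of modulus one. By Lemma~\ref{factor-lem}, the~$L^1$-distance~$\varepsilon_m$ between~$\varphi$ and~$\mathbb E(\varphi\mid\prt_{n_m})$ tends to zero. Let~$J$ be the bottom floor of the tower of~$a_m$ at level~$n_m$, and let~$\kappa$ be the mean of~$\varphi$ on~$J$. All floors of this tower contribute equally to~$\varepsilon_m$, so~$\int_J|\varphi-\kappa|\leqslant\varepsilon_m/q_m\leqslant3\varepsilon_mA_m$. Suppose that a subset~$J'\subset J$ of measure at least~$A_m/4$ satisfies~$T^rJ'\subset J$. Integrating~$|\varphi\circ T^r-\varphi|$ over~$J'$, we get
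\begin{equation}\label{return-eq}
|e^{2\pi ir\theta}-1|\leqslant24\varepsilon_m.
\end{equation}

By~\eqref{induction-eq}, the coding at level~$n_m$ of a point of~$\iota_{n_{m+1}}(C_{n_{m+1}})$ is a concatenation of the words~$a_m$ and~$a_m^{k_m}j$, $j\ne a_m$. So it begins with~$a_m^{k_m}$, that is, $T^{lq_m}\iota_{n_{m+1}}(C_{n_{m+1}})\subset J$ for~$0\leqslant l<k_m$. Consider the floors
$$J_l=T^{lq_m}\iota_{n_{m+1}}\bigl(I_{a_{m+1}}^{(n_{m+1})}\bigr)\subset J,\qquad0\leqslant l<k_m,$$
of total measure~$k_mA_{m+1}\geqslant A_m/2$. The map~$T^{q_{m+1}}$ sends all of them into~$J$. If~$l\leqslant k_m/2$, then~$T^{lq_m}$ sends at least half of them into~$J$. So~\eqref{return-eq} holds for~$r=q_{m+1}$ and for these~$r=lq_m$. Therefore, $\|l\theta q_m\|\to0$ uniformly in~$1\leqslant l\leqslant\max(1,k_m/2)$. It remains to note that~$\|lx\|=l\|x\|$ whenever~$\|x\|,\|2x\|,\ldots,\|lx\|$ are all less than~$1/4$.
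\end{proof}

\begin{proposition}\label{wm-prop}
If~$\sigma(\lambda)<\infty$, then~$\nu_\lambda$ is weakly mixing.
\end{proposition}

\begin{proof}
Suppose that~$e^{2\pi i\theta}$ is an eigenvalue and~$\theta\notin\mathbb Z$. Let~$\eta_m$ be the difference between~$\theta q_m$ and a nearest integer. By Lemma~\ref{veech-lem}, $k_m\eta_m\to0$. Put
$$\delta_m=\eta_{m+1}-k_m\eta_m-\eta_{m-1},\qquad\rho_m=\sum_{t>m,\ t\text{ is a pivot}}|\eta_t|.$$
Then~$\delta_m\to0$ and~$\delta_m\equiv\theta\zeta_m\pmod1$. Also~$\rho_m\to0$, because~$\sigma(\lambda)<\infty$.

\emph{Step 1.} We show that, for all large~$m$,
\begin{equation}\label{delta-eq}
\delta_m=0\ \text{ if~$m$ is not a pivot},\qquad|\delta_m+\eta_m|\leqslant2\rho_m\ \text{ if~$m$ is a pivot}.
\end{equation}
The first assertion follows from~$\zeta_m=0$. For the second, consider the rows~$\xi=\theta h^{(n)}$ with entries in~$\mathbb R/\mathbb Z$. During the~$m$th block, follow their~$\{a_m,a_{m+1}\}$-frame, undoing the translations of Lemma~\ref{frame-lem}(i). We get~$d-1$ points of~$\mathbb R/\mathbb Z$ that move only at the pivots. At a pivot~$m$, with~$(a,b,c)=(a_{m-1},a_m,a_{m+1})$, two of them move by~$\pm\xi_b=\pm\eta_m$. Hence each point has a limit, and after the pivot~$m$ it is within~$\rho_m$ of this limit.

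Just after the pivot~$m$, the previously marked point is at~$\xi_a$ and the newly marked one is at~$\xi_c+\xi_b$, up to a common translation. Their difference is~$\theta\zeta_m+\eta_m\equiv\delta_m+\eta_m$, which tends to zero. There are only finitely many limits, so for large~$m$ these two points have the same limit. Thus~$\|\delta_m+\eta_m\|\leqslant2\rho_m$, which gives~\eqref{delta-eq}.

\emph{Step 2.} From now on we consider only indices~$m\geqslant m_0$, where~$m_0$ is so large that~\eqref{delta-eq} holds and the sum of~$1/k_m$ over the pivots~$m\geqslant m_0$ is at most~$1/100$. Denote by~$m^-$ and~$m^+$ the pivots preceding and following a pivot~$m$. For~$m<t<m^+$ we have~$\eta_{t+1}=k_t\eta_t+\eta_{t-1}$. If~$|\eta_{m+1}|\geqslant2|\eta_m|$, this recurrence shows that~$\eta_{m+1},\ldots,\eta_{m^+}$ have the same sign and are at least~$|\eta_{m+1}|/2$ in absolute value. So in any case
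\begin{equation}\label{forward-eq}
|\eta_{m+1}|\leqslant2\max(|\eta_m|,|\eta_{m^+}|).
\end{equation}

Suppose that~$\eta_m=0$ at all large pivots. Then~$\eta_t=0$ for all large~$t$, by~\eqref{forward-eq} and the recurrence. Each~$h_j^{(n_m)}$ equals~$q_l-\sum_{m\leqslant t<l}k_tq_t$, where~$l\geqslant m$ is the first index with~$a_l=j$. The numbers~$h_j^{(n_m)}$ have no common divisor, since the~$M_i$ are unimodular. So~$\theta\in\mathbb Z$, contrary to our assumption.

Thus the numbers~$u_m=k_m|\eta_m|$ tend to zero along the pivots without being eventually zero. Call a pivot~$m$ \emph{a record} if~$u_m>0$ and~$u_m\geqslant u_t$ for all pivots~$t>m$. There are arbitrarily large records. For a record~$m$, each of~$|\eta_m|$, $|\eta_{m^+}|$, $\rho_m$ is at most~$u_m/100$. By~\eqref{delta-eq} and~\eqref{forward-eq},
$$|\eta_{m-1}+k_m\eta_m|=|\eta_{m+1}-\delta_m|\leqslant u_m/20.$$
Hence
\begin{equation}\label{backward-eq}
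\eta_{m-1}\eta_m<0,\qquad|\eta_{m-1}|\geqslant0.95\,k_m|\eta_m|.
\end{equation}
Run the recurrence~$\eta_{t-1}=\eta_{t+1}-k_t\eta_t$ backwards. The signs keep alternating and the absolute values do not decrease, so~$|\eta_{m^-}|\geqslant0.95\,u_m\geqslant95|\eta_m|$. In particular, $m^-$ is a record too.

It follows that all large pivots are records, and that~$\rho_m\leqslant|\eta_m|/94$ for them. So they satisfy~\eqref{backward-eq} and~$|\delta_m+\eta_m|\leqslant|\eta_m|/2$.

\emph{Step 3.} The numbers~$D_m=q_m\eta_{m+1}-q_{m+1}\eta_m$ are integers, since~$\theta$ cancels out. By Lemma~\ref{basic-lem}(iii),
$$D_m+D_{m-1}=q_m\delta_m-\zeta_m\eta_m=-(q_m+\zeta_m)\eta_m+q_m(\delta_m+\eta_m).$$
For large~$m$ this vanishes if~$m$ is not a pivot. If~$m$ is a pivot, its absolute value lies between~$\frac12q_m|\eta_m|$ and~$\frac52q_m|\eta_m|$, while~$|D_{m-1}|\geqslant0.95\,k_mq_m|\eta_m|$ by~\eqref{backward-eq}. Therefore, at all large pivots,
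$$0<|D_m+D_{m-1}|\leqslant3|D_{m-1}|/k_m.$$
Since~$\sigma(\lambda)<\infty$, the sequence~$(D_m)$ is bounded. But then the non-zero integers~$D_m+D_{m-1}$ tend to zero along the pivots, a contradiction.
\end{proof}

\begin{corollary}\label{generic-cor}
For all~$\lambda$ in a dense~$G_\delta$ subset of~$\rg_d$, the transformation~$T_\lambda$ is uniquely ergodic and weakly mixing.
\end{corollary}

\begin{proof}
The space~$\rg_d\cong\mathscr X$ is a~$G_\delta$ subset of a full shift, hence a Baire space. The sets~$\{\sigma=\infty\}$ and~$\{\sigma<\infty\}$ are both dense, and the first one is a~$G_\delta$. The measure~$\nu_\lambda$ depends continuously on~$\lambda$ in the weak-$*$ topology. It is weakly mixing if and only if~$\nu_\lambda\times\nu_\lambda$ is ergodic, and ergodic measures form a~$G_\delta$ set. So the parameters with weakly mixing~$\nu_\lambda$ form a~$G_\delta$ set, which is dense by Proposition~\ref{wm-prop}. Intersect it with~$\{\sigma=\infty\}$ and apply Proposition~\ref{ue-prop}.
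\end{proof}

\section{Hausdorff dimension of the exceptional set}\label{dim-sec}

By Theorem~\ref{main-th}, $\nue_d=\{\lambda\in\rg_d:\sigma(\lambda)<\infty\}$. Put~$s_3=3/2$, and~$s_d=2$ for~$d\geqslant4$.

\begin{proposition}\label{upper-prop}
We have~$\dim_H\nue_d\leqslant s_d$.
\end{proposition}

\begin{proof}
Let~$\nue(K)$ be the set of~$\lambda\in\rg_d$ such that~$k_m\geqslant K$ at all pivots. For every~$K$, the set~$\nue_d$ is covered by the countably many Lipschitz images~$f_w(\nue(K))$. So it suffices to show that, given~$s>s_d$, we have~$\dim_H\nue(K)\leqslant s$ for large~$K$.

Fix~$N$. Cover~$\nue(K)$ by the simplices~$f_w(\Delta)$ with~$w=a_1^{k_1}\ldots a_m^{k_m}a_{m+1}$, where~$m$ is the~$N$th pivot. All columns of~$M_w$ have norm at least~$q=q_{m+1}$, so~$f_w(\Delta)$ has diameter~$O(q^{-1})$ by Lemma~\ref{osc-lem}. If~$d=3$, the area of~$f_w(\Delta)$ is a constant divided by the product of these norms, hence is~$O(q^{-3})$. The~$q^{-2}$-neighborhood of the triangle then also has area~$O(q^{-3})$, so the triangle can be covered by~$O(q)$ discs of radius~$q^{-2}$. Thus~$w$ contributes~$O(q^{-t})$ to the~$s$-dimensional Hausdorff sum, where~$t=2s-1$ for~$d=3$ and~$t=s$ for~$d\geqslant4$. In both cases~$t>2$.

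Let~$\langle k_1,\ldots,k_m\rangle$ be the denominator of the continued fraction~$[0;k_1,\ldots,k_m]$. By Lemma~\ref{basic-lem}(iii), $q\geqslant\langle k_1,\ldots,k_m\rangle$. These denominators are supermultiplicative under concatenation, and at most~$2r$ sequences have denominator~$r$. In particular, the sum~$Z$ of~$\langle\,\cdot\,\rangle^{-t}$ over all finite sequences, including the empty one, is finite.

Cut~$(k_1,\ldots,k_m)$ after each pivot. This gives~$N$ pieces, each ending with an entry not less than~$K$. The word~$w$ is determined by these pieces, by~$a_1,a_2$, and by the letters following the pivots. Therefore,
$$\sum_wq^{-t}\leqslant d^2\Bigl(dZ\sum_{k\geqslant K}k^{-t}\Bigr)^N.$$
If~$K$ is large, this tends to zero as~$N\to\infty$.
\end{proof}

The lower bound uses long words in two letters. That such words are responsible for the exponent~$3/2$ was observed by Y.\,Jiao, J.\,Li, W.\,Pan, and D.\,Xu~\cite{JLPX}, who proved~$\dim_H\rg\geqslant3/2$. Their approach relies on stationary measures, which give zero mass to~$\nue_3$, so we estimate a non-stationary measure directly.

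For letters~$a\ne b$, put~$\tau(x)=\bigl(\sum_{j\ne b}x_j,\sum_{j\ne a}x_j\bigr)^\top$. Then
\begin{equation}\label{tau-eq}
\tau(M_ax)=G_a\tau(x),\quad\tau(M_bx)=G_b\tau(x),\qquad G_a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad G_b=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\end{equation}
For a word~$U$ in~$a,b$, let~$G_U$ be the corresponding product, and let~$Q(U)$ be the sum of its entries. The map~$U\mapsto G_U(1,1)^\top$ is a bijection onto the set of coprime pairs of positive integers. In the coordinates~$\tau$ and~$x_j$, $j\ne a,b$, the matrix~$M_U$ is the direct sum of~$G_U$ and an identity matrix. So the norms of~$M_U^{\pm1}$ are~$O(Q(U))$. Below, $\alpha_n$ denotes the letter congruent to~$n$ modulo~$d$, and~$c_0,C_0,C_1,\ldots$ are positive constants depending only on~$d$.

\begin{proposition}\label{lower-prop}
We have~$\dim_H\nue_d\geqslant s_d$.
\end{proposition}

\begin{proof}
Put~$K_n=100dn^2$ and~$Q_n=2^n$. Let~$\mathscr U_n$ be the set of words~$U$ in the letters~$\alpha_n,\alpha_{n+1}$ such that~$Q_n\leqslant Q(U)<2Q_n$. It has at least~$c_0Q_n^2$ elements. Consider the directing words
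$$W_1W_2W_3\ldots,\qquad W_n=\alpha_n^{K_n}U_n\alpha_n^{K_n},\quad U_n\in\mathscr U_n.$$
Their pivots correspond to the first blocks of~$W_2,W_3,\ldots$, so the respective points~$\lambda$ lie in~$\nue_d$. We call these points \emph{admissible}. Let~$\mathfrak m$ be the distribution of~$\lambda$ when the~$U_n$ are chosen independently and uniformly.

The superscript~$[n]$ will refer to the level at which~$W_n$ ends. The~$\ell^1$-operator norms of~$M_{W_1\ldots W_n}^{\pm1}$ are at most~$H_n=\prod_{l\leqslant n}C_0K_l^2Q_l$.

\emph{Step 1: the vectors~$p_j$ stay in general position.} Define \emph{the thickness} of a finite family of vectors~$x_l$ to be the minimum of~$\|\sum w_lx_l\|_\infty$ over all real weights with~$\sum w_l=0$ and~$\sum|w_l|=1$. It is invariant under translations, and it changes by at most~$\varepsilon$ if one vector is moved by~$\varepsilon$.

For an admissible~$\lambda$, let~$\mathscr F_n=(p_j^{[n]})_{j\ne\alpha_{n+1}}$. The family~$\mathscr F_0$ is a translate of~$d-1$ standard basis vectors, so its thickness is at least~$1/d$. By Lemma~\ref{frame-lem}, one gets from~$\mathscr F_{n-1}$ to~$\mathscr F_n$ by moving one vector by~$p_{\alpha_n}^{[n-1]}$, translating the family, and moving one vector by~$-p_{\alpha_{n+1}}^{[n]}$. By Lemma~\ref{basic-lem}(iv), these moves have size at most~$2/K_n$ and~$2/K_{n+1}$. Hence every~$\mathscr F_n$ has thickness at least
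$$\frac1d-\sum_l\frac4{K_l}\geqslant\frac1{2d}.$$

\emph{Step 2: pulling back a small set.} Let~$n\geqslant1$, and let~$\lambda,\lambda'$ be admissible points with the same~$W_1,\ldots,W_n$ and with~$|\lambda-\lambda'|\leqslant r$. Put~$e=\alpha_n$, $a=\alpha_{n+1}$, $b=\alpha_{n+2}$. Let~$y=\lambda^{[n]}/\lambda_a^{[n]}$, and define~$y'$ in the same way. Since~$a$ is the winner, $|y|,|y'|\leqslant2$. We claim that~$|y-y'|\leqslant C_1\epsilon_n$, where
\begin{equation}\label{eps-eq}
\epsilon_n=\min\bigl(rH_n^2,\ rH_n+Q_{n+1}^{-\gamma}\bigr),\qquad\gamma=\begin{cases}1&\text{if }d=3,\\2&\text{if }d\geqslant4.\end{cases}
\end{equation}
The first bound follows from~$|\lambda^{[n]}-\lambda'^{[n]}|\leqslant rH_n$ and~$\lambda_a^{[n]}\geqslant1/(2H_n)$.

For the second, put~$z=y'-y$, so that~$z_a=0$. With the vectors~$p_j=p_j^{[n]}$ defined by~$\lambda$, we have~$\sum y_jp_j=0$ and~$\sum y_j'p_j=\bigl(\sum y_j'h_j^{[n]}\bigr)(\lambda'-\lambda)$. Hence the vector
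$$\sum_jz_jp_j=\sum_{j\ne a,e}z_j(p_j-p_e)+\Bigl(\sum_jz_j\Bigr)p_e$$
has sup-norm at most~$2rH_n$. Put~$S=\sum_{j\ne a,e}|z_j|$. By Step~1, the first sum on the right has norm at least~$S/(2d)$. By Lemma~\ref{basic-lem}(iv), $\|p_e\|_\infty\leqslant2/K_n\leqslant1/(4d)$. So~$S\leqslant8drH_n+|z_e|$.

It remains to see that~$y_e$ and~$y_e'$ are~$O(Q_{n+1}^{-\gamma})$. Write~$K=K_{n+1}$ and~$U=U_{n+1}$. By~\eqref{tau-eq},
\begin{equation}\label{tau2-eq}
\tau(\lambda^{[n]})=G_a^KG_UG_a^K\,\tau(\lambda^{[n+1]}).
\end{equation}
The letter~$b$ is the winner at the end of~$W_{n+1}$. So~$\tau(\lambda^{[n+1]})=\kappa(\eta,1)^\top$ with~$0<\eta\leqslant1$ and~$\kappa\geqslant|\lambda^{[n+1]}|/2$. Now~\eqref{tau2-eq} gives~$2|\lambda^{[n]}|\geqslant|\tau(\lambda^{[n]})|\geqslant\kappa Q(U)$, that is,
$$|\lambda^{[n+1]}|\leqslant4|\lambda^{[n]}|/Q_{n+1}.$$
This holds for every~$n$. The letter~$e$ does not occur in~$W_{n+1}$, and for~$d\geqslant4$ it does not occur in~$W_{n+2}$ either. Thus~$\lambda_e^{[n]}\leqslant|\lambda^{[n+\gamma]}|=O\bigl(Q_{n+1}^{-\gamma}|\lambda^{[n]}|\bigr)$, and the claim follows.

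\emph{Step 3: counting continuations.} Let~$Z\subset\Delta$ have diameter at most~$r$, and fix~$W_1,\ldots,W_n$. We claim that the admissible points of~$Z$ with this prefix have at most
\begin{equation}\label{count-eq}
C_2K_{n+1}^3\bigl(1+Q_{n+1}^2\epsilon_n\bigr)
\end{equation}
different words~$U=U_{n+1}$. Write~$K=K_{n+1}$ and~$Q=Q_{n+1}$. By \emph{the slope} of a vector in~$\mathbb R^2$ we mean the ratio of its second coordinate to the first. The first coordinate of~$\tau(y)$ is at least~$1$. So, by Step~2, the slopes of~$\tau(\lambda^{[n]})$ for the points in question lie in an interval of length~$O(\epsilon_n)$.

By~\eqref{tau2-eq}, $\tau(\lambda^{[n]})$ is proportional to~$G_a^KG_U(K+\eta,1)^\top$. Compare the latter with the primitive integer vector~$g(U)=G_a^KG_U(1,1)^\top$. The determinant of these two vectors is at most~$K$ in absolute value, and their first coordinates are at least~$Q$. So their slopes differ by at most~$K/Q^2$. The vectors~$g(U)$ are pairwise distinct and have first coordinates at most~$2KQ$, so their slopes are~$(2KQ)^{-2}$-separated. This gives~\eqref{count-eq}.

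\emph{Step 4: conclusion.} Put~$\Pi_n=Q_1\cdots Q_n=2^{n(n+1)/2}$, so that~$H_n=\Pi_ne^{O(n\log n)}$. For small~$r$, let~$N$ and~$N'$ be the largest integers such that
$$rH_NQ_{N+1}^2\leqslant1,\qquad rH_{N'}^2Q_{N'+1}^2\leqslant1.$$
As~$r\to0$, we have~$\Pi_N=r^{-1+o(1)}$, $\Pi_{N'}=r^{-1/2+o(1)}$, and~$e^{N\log N}=r^{o(1)}$. By~\eqref{eps-eq}, the quantity~$Q_{n+1}^2\epsilon_n$ is at most~$1$ for~$n<N'$, and at most~$1+Q_{n+1}^{2-\gamma}$ for~$n<N$.

Multiply the bounds~\eqref{count-eq} for~$1\leqslant n<N$. The number of strings~$(U_1,\ldots,U_N)$ arising from admissible points of~$Z$ is at most~$r^{o(1)}(\Pi_N/\Pi_{N'})^{2-\gamma}$. Each string has probability at most~$c_0^{-N}\Pi_N^{-2}=r^{2+o(1)}$. Therefore,
$$\mathfrak m(Z)\leqslant r^{2-(2-\gamma)/2+o(1)}=r^{s_d+o(1)},$$
uniformly in~$Z$. The mass distribution principle completes the proof.
\end{proof}

To compare~$\nue_3$ with the whole gasket, we use the following theorem of N.\,Jurga~\cite{J} and Jiao--Li--Pan--Xu~\cite{JLPX}: $\dim_H\rg$ is the critical exponent of the series~$\sum_w\varphi^s(M_w)$ over all finite words. Here, for~$1\leqslant s\leqslant2$ and a matrix~$M\in\mathrm{SL}_3(\mathbb R)$ with singular values~$\varkappa_1\geqslant\varkappa_2\geqslant\varkappa_3$,
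$$\varphi^s(M)=\frac{\varkappa_2}{\varkappa_1}\Bigl(\frac{\varkappa_3}{\varkappa_1}\Bigr)^{s-1}=\|M^{-1}\|^{2-s}\|M\|^{-1-s}.$$
We only need the strict form of the bound from~\cite{JLPX} quoted above, and do not aim at a numerical estimate.

\begin{proposition}\label{strict-prop}
We have~$\dim_H\rg>3/2$.
\end{proposition}

\begin{proof}
Let~$d=3$, and let~$W_n=\alpha_n^{20}U_n\alpha_n^{20}$, where~$U_n$ is now an arbitrary word in~$a=\alpha_n$ and~$b=\alpha_{n+1}$. Denote the third letter by~$e$. Suppose that~$x\in\mathbb R^3$ satisfies~$x_e=-1$ and~$|x_a|,|x_b|\leqslant1/4$. Both coordinates of~$\tau(x)$ lie in~$[-5/4,-3/4]$. So the first coordinate of~$G_a^{-20}\tau(x)$ is greater than~$1$, and the second is at most~$-3/4$. Applying~$G_{U_n}^{-1}$, we get a vector~$(t,-t')^\top$ with~$t>0$, $t'\geqslant3/4$, and~$t+t'\geqslant\frac34Q(U_n)$. Hence~$x'=M_{W_n}^{-1}x$ has coordinates
$$x_a'=t+20t'+1,\qquad x_b'=1-t',\qquad x_e'=-1.$$
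Thus~$x_a'\geqslant\frac34Q(U_n)$, and the vector~$-x'/x_a'$ satisfies the same assumption for~$n+1$.

By induction, the matrix~$M=M_{W_1\ldots W_N}$ satisfies~$\|M^{-1}\|\geqslant(3/4)^N\prod Q(U_n)$. We also have~$\|M\|\leqslant C_3^N\prod Q(U_n)$. Distinct strings~$(U_1,\ldots,U_N)$ give distinct words. So, for~$3/2<s\leqslant2$, the sum of~$\varphi^s(M)$ over these strings is at least
$$\Bigl(C_4^{-1}\sum_UQ(U)^{1-2s}\Bigr)^N,$$
with~$C_4$ independent of~$s$. The sum over~$U$ runs over all coprime pairs of positive integers, so it tends to infinity as~$s$ decreases to~$3/2$. Hence~$\sum_w\varphi^s(M_w)$ diverges for some~$s>3/2$.
\end{proof}

\section{Systems of isometries}\label{isom-sec}

In this section~$d=3$. The system of isometries~$S_\lambda$ consists of the three translations~$[0,\lambda_j]\to[1-\lambda_j,1]$. Its orbits are the components of the graph with vertex set~$[0,1]$ in which each point is joined to its images. We use the following facts from~\cite[Sections~7--9]{DHS}, valid for~$\lambda\in\rg_3$:
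\begin{itemize}
\item the Lebesgue measure is the only invariant probability measure of~$S_\lambda$;
\item all but finitely many orbits are infinite trees with one or two ends;
\item if the union of two-ended orbits has measure zero, then~$T_\lambda$ is uniquely ergodic.
\end{itemize}
Parameters for which almost all orbits have two ends were first found in~\cite{DS}.

\begin{theorem}\label{ends-th}
Let~$\lambda\in\rg_3$. Almost every orbit of~$S_\lambda$ has one end if~$\sigma(\lambda)=\infty$, and two ends if~$\sigma(\lambda)<\infty$. In particular, $T_\lambda$ is uniquely ergodic if and only if the union of two-ended orbits has measure zero.
\end{theorem}

\begin{proof}
If~$\sigma(\lambda)<\infty$, the claim follows from Proposition~\ref{nue-prop} and the facts just listed. Let~$\sigma(\lambda)=\infty$.

Put~$L_n=|\lambda^{(n)}|$. Let~$\Gamma_n$ be the graph on~$[0,L_n]$ whose edges~$(j,z)$, $0\leqslant z\leqslant\lambda_j^{(n)}$, join~$\lambda_j^{(n)}-z$ to~$L_n-z$. Thus~$\Gamma_0$ is the graph of~$S_\lambda$. Let~$n_m\leqslant n<n_{m+1}$, and put~$a=a_m$, $b=a_{m+1}$, $s=L_n-L_{n+1}$. For~$z<s$, the vertex~$L_n-z$ is incident only to the edges with second coordinate~$z$. Contracting the pairwise disjoint edges~$(a,z)$, $z<s$, turns~$\Gamma_n$ into~$\Gamma_{n+1}$. In the process an edge~$(j,z)$ with~$j\ne a$ keeps its name, and an edge~$(a,z)$ with~$z\geqslant s$ becomes~$(a,z-s)$. This is the step of the Rips machine used in~\cite{DHS}.

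Discard the components that are not trees. Let~$E_j^{(n)}$ be the set of~$z$ such that the edge~$(j,z)$ of~$\Gamma_n$ lies on a bi-infinite simple path. Such a path remains simple and bi-infinite after the contraction. If it contains~$(a,z)$ with~$z<s$, then it also contains an edge~$(j,z)$ with~$j\ne a$. Hence
$$E_j^{(n)}\subset E_j^{(n+1)}\quad(j\ne a),\qquad E_a^{(n)}\subset\bigl(s+E_a^{(n+1)}\bigr)\cup\bigcup_{j\ne a}E_j^{(n+1)}.$$
Let~$V_j^{(n)}\subset[0,\lambda_j^{(n)}]$ be the union of the sets~$E_k^{(n)}$ over all~$k$ with~$\lambda_k^{(n)}\leqslant\lambda_j^{(n)}$. The letter~$b$ has the largest coordinate among the letters other than~$a$. So the Lebesgue measures of these sets satisfy
$$|V_j^{(n)}|\leqslant|V_j^{(n+1)}|\quad(j\ne a),\qquad|V_a^{(n)}|\leqslant|V_a^{(n+1)}|+|V_b^{(n+1)}|.$$

Divide these inequalities by~$\lambda_j^{(n)}$ and~$\lambda_a^{(n)}$, respectively, and iterate them, using~$|V_j^{(n)}|\leqslant\lambda_j^{(n)}$. We find that~$|V_j^{(0)}|/\lambda_j$ does not exceed the probability that the chain~$(X_n)$ started at~$j$ never jumps, during any block~$m$, from~$a_m$ to a letter other than~$a_{m+1}$. Given~$X_{n_m}=a_m$, such a jump occurs during the~$m$th block with probability~$k_mB_m/A_m\geqslant B_m/(2A_{m+1})$. By Lemmas~\ref{basic-lem}(v) and~\ref{bc-lem}, almost surely there are infinitely many such jumps. So all the sets~$E_j^{(0)}$ have measure zero.

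Every two-ended tree contains a bi-infinite simple path. The union of two-ended orbits is therefore contained, up to a countable set, in countably many isometric images of the sets~$E_j^{(0)}$, and has measure zero.
\end{proof}

\end{document}
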